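\documentclass[10pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Ec}{\mathcal E}
\newcommand{\1}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title[Velocity Averaging on Non-convex Domains]{Velocity Averaging up to the Boundary on Non-convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which exponents the convexity assumption can be removed from the velocity averaging lemma of Golse, Lions, Perthame and Sentis on bounded domains. Let $1<p<\infty$ and $s_p=\min(\frac1p,1-\frac1p)$. We show that the estimate
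\[
\Big\|\int f(\cdot,v)\,dv\Big\|_{W^{s_p,p}(\Omega)}\lesssim\|f\|_{L^p}+\|v\cdot\nabla_xf\|_{L^p}+\|f\|_{L^p(\Gamma_-)},
\]
where $\Gamma_-$ is the inflow boundary, holds on all bounded smooth domains $\Omega\subset\R^n$ if and only if $p\neq2$. For $p<2$ it holds on every open set, and for $p>2$ on every bounded $C^{1,\alpha}$ domain.

For $p=2$ we give a $C^\infty$ counterexample with zero inflow. Using Carleson's theorem on Fourier integrals, we prove that the $H^{1/2}$ estimate nevertheless holds on all bounded real analytic domains, Lipschitz polyhedra, and smooth domains having finite order of contact with lines.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with outer unit normal $\nu$, and let $\Sp$ be the unit sphere with surface measure $dv$. For a function $f$ on $\Omega\times\Sp$ we write
\[
Tf:=v\cdot\nabla_xf,\qquad\rho_f(x):=\int_\Sp f(x,v)\,dv,\qquad
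\|f\|_{\Wc^p(\Omega)}:=\|f\|_{L^p}+\|Tf\|_{L^p}+\|f\|_{L^p(\Gamma_-)}.
\]
Here $\Gamma_-=\{(x,v)\in\partial\Omega\times\Sp:v\cdot\nu(x)<0\}$ carries the flux measure $|v\cdot\nu|\,d\mathcal H^{n-1}dv$. Thus $\Wc^p(\Omega)$ is the solution space of the transport equation $f+Tf=g$ with source and inflow data in $L^p$. It makes sense on any open set, see Definition \ref{Defn::Chords}.

Averaging lemmas say that $\rho_f$ is smoother than $f$. We are interested in the estimate
\begin{equation}\label{Eqn::Main}
\|\rho_f\|_{W^{s_p,p}(\Omega)}\le C\|f\|_{\Wc^p(\Omega)},\qquad s_p:=\min\big(\tfrac1p,1-\tfrac1p\big),\quad1<p<\infty.
\end{equation}
For $\Omega=\R^n$ and $p=2$ this is the $H^{1/2}$ estimate of Golse, Lions, Perthame and Sentis \cite[Theorem 1]{GLPS}; see also Agoshkov \cite{Agoshkov}. The whole space theory for $p\ne2$ was developed by DiPerna, Lions and Meyer \cite{DLM} and by DeVore and Petrova \cite{DP}, who identified $W^{s_p,p}$ as the sharp space.

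If $\Omega$ is \emph{convex}, every line meets it in at most one interval. One can then extend $f$ along lines and apply the whole space result. This is how the averaging lemma on bounded domains is proved in \cite[Theorem 4]{GLPS}. Later applications to global fractional Sobolev regularity, such as \cite{CCHS,Kawagoe}, also assume convexity.

On a non-convex domain a line may leave $\Omega$ and come back after an arbitrarily short time, and the values of $f$ on the two sides of the gap are unrelated. So this extension is not available. By localization one still gets interior regularity and compactness statements, as in the appendix of Han-Kwan and L\'eautaud \cite{HL}. They point out that regularity up to the boundary seems to be a difficult problem, whose answer should depend on the boundary condition.

Does \eqref{Eqn::Main} remain true on smooth domains that are not convex? We show that the answer is yes for every $p\neq2$, and no for $p=2$. The positive results are as follows.

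\begin{thm}[Full gain up to the boundary]\label{Thm::Pos}
Let $n\ge2$. The estimate \eqref{Eqn::Main} holds for all $f\in\Wc^p(\Omega)$ in each of the following cases:
\begin{enumerate}[(i)]
\item\label{Item::Open} $1<p<2$ and $\Omega\subseteq\R^n$ is an arbitrary open set;
\item\label{Item::Holder} $2<p<\infty$ and $\Omega$ is a bounded $C^{1,\alpha}$ domain, $0<\alpha\le1$;
\item\label{Item::Infl} $1<p<\infty$ and $\Omega$ is a bounded Lipschitz domain of finite inflection type (Definition \ref{Defn::Infl}).
\end{enumerate}
In \ref{Item::Open} the constant depends only on $n$ and $p$. In \ref{Item::Holder} and \ref{Item::Infl} one constant works for all dilates $\lambda\Omega$, $\lambda\ge1$.
\end{thm}

Case \ref{Item::Infl} includes real analytic domains, smooth domains with finite order of contact with lines, and semialgebraic Lipschitz domains such as polyhedra, see Remark \ref{Rmk::Examples}. It cannot be extended to all smooth domains.

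\begin{thm}[Failure for $p=2$]\label{Thm::Neg}
Let $n\ge2$, and let $\Omega\subset\R^n$ be any bounded $C^\infty$ domain that coincides near the origin with
\[
\{x:x_n>a(x_1)\},\qquad a(t):=-e^{-1/t^2}\sin^2(1/t),\quad a(0):=0.
\]
Then there is a $g\in L^2(\Omega\times\Sp)$ such that the solution of $f+Tf=g$, $f|_{\Gamma_-}=0$ satisfies $\rho_f\notin H^{1/2}(\Omega)$.
\end{thm}

Only the endpoint is lost: every exponent $s<s_p$ is attained on every open set, see Proposition \ref{Prop::Open}. Theorem \ref{Thm::Pos} carries over to velocities in a ball and to the operator $\partial_t+v\cdot\nabla_x$, see Corollary \ref{Cor::Time}.

\begin{rem}
In the proof of \ref{Item::Infl} we measure the smoothness of $\rho_f$ by one-sided differences in $n$ inward directions, and we extend $f$ differently for each direction. One-sided descriptions of norms on Lipschitz domains are classical, see Rychkov \cite{Rychkov}. The technique of using a family of extensions, when no single extension is compatible with differentiation, appears in \cite{ShiYao,Yao}.

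Once a direction is fixed, the problem reduces to one-dimensional transport above a moving wall. Over a concave piece of the wall our extension has jumps, but they amount to cutting the velocity integral at a point that depends only on time. Such truncations are controlled by the Carleson--Hunt theorem. The pieces are then assembled by the dyadic argument of Rademacher and Menshov.
\end{rem}

\section{Function Spaces and Domains}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions involved, and $A\approx B$ if also $B\lesssim A$. We put $p'=p/(p-1)$. For an open set $U\subseteq\R^d$ and $0<s<1$ we use
\[
[u]_{s,p,U}^p:=\iint_{U\times U}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,dx\,dy,\qquad\|u\|_{W^{s,p}(U)}:=\|u\|_{L^p(U)}+[u]_{s,p,U},
\]
and $H^{1/2}=W^{1/2,2}$. We abbreviate $[u]_U:=[u]_{1/2,2,U}$.

\begin{defn}\label{Defn::Chords}
An oriented line is a pair $\ell=(v,y)$ with $v\in\Sp$ and $y\in v^\perp$, and $d\ell:=dy\,dv$. The \textbf{chords} of an open set $\Omega$ on $\ell$ are the components $I$ of $\{t:y+tv\in\Omega\}$. We identify them with the corresponding subsets of $\R^n$.

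Put $f_\ell(t):=f(y+tv,v)$. If $f,Tf\in L^p(\Omega\times\Sp)$, then for almost every $\ell$ we have $f_\ell\in W^{1,p}(I)$ on each chord, with $f_\ell'=(Tf)_\ell$. Let $f(I^-)$ be the limit of $f_\ell$ at the left endpoint of $I$, which is $0$ if that endpoint is $-\infty$. We set
\[
\|f\|_{L^p(\Gamma_-)}^p:=\int\sum_I|f(I^-)|^p\,d\ell,
\]
and let $\Wc^p(\Omega)$ be the space of those $f$ for which $\|f\|_{\Wc^p(\Omega)}<\infty$.
\end{defn}

On a Lipschitz domain this agrees with the norm in the introduction, by the area formula for the projections $\partial\Omega\to v^\perp$. Since $\sup_I|f_\ell|^p\le|f(I^-)|^p+p\int_I|f_\ell|^{p-1}|f_\ell'|$, on every open set we have
\begin{equation}\label{Eqn::Sup}
\int\sum_I\sup_I|f_\ell|^p\,d\ell\lesssim_p\|f\|_{\Wc^p(\Omega)}^p.
\end{equation}
Below we often define functions line by line. They are measurable, because the endpoints of the chord through $x$ in direction $v$ depend semicontinuously on $(x,v)$.

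\begin{defn}\label{Defn::Infl}
A bounded Lipschitz domain $\Omega$ is of \textbf{finite inflection type} if for each $x_0\in\partial\Omega$ there are a ball $B$ centered at $x_0$, an open set $\omega$ with $\omega\cap B=\Omega\cap B$, linearly independent unit vectors $e_1,\dots,e_n$, and an integer $N$, such that for each $e\in\{e_1,\dots,e_n\}$:
\begin{enumerate}[label=(I.\alph*)]
\item\label{Item::Graph} $\omega=\{x'+ze:x'\in e^\perp,\ z>a_e(x')\}$ for a Lipschitz function $a_e$ on $e^\perp$;
\item\label{Item::Pieces} every segment in the orthogonal projection of $B$ onto $e^\perp$ can be cut into at most $N$ segments, on each of which $a_e$ is convex or concave.
\end{enumerate}
\end{defn}

\begin{rem}\label{Rmk::Examples}
Condition \ref{Item::Graph} can always be met: take for $\omega$ a rotated Lipschitz epigraph, and take $e_1,\dots,e_n$ close to its vertical direction. Condition \ref{Item::Pieces} then holds for a small ball $B$ in the following cases.
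\begin{enumerate}[(i)]
\item \emph{Either $\Omega$ or its complement is convex near $x_0$.} Here $N=1$.

\item \emph{The boundary is $C^\infty$ near $x_0$, and no line has contact of infinite order with it at $x_0$.} Let $x_0'$ be the projection of $x_0$. For each unit vector $w\in e^\perp$ we have $\partial_w^ka_e(x_0')\ne0$ for some $k\ge2$. By compactness there are an integer $K$ and a ball around $x_0'$ such that, for each $w$, some $\partial_w^ka_e$ with $2\le k\le K$ has no zero in that ball. By Rolle's theorem, $\partial_w^2a_e$ has at most $K-2$ zeros on each segment of the ball parallel to $w$. This covers all bounded real analytic domains, where a line with contact of infinite order would lie entirely in $\partial\Omega$.

\item \emph{$\Omega$ is semialgebraic, or more generally definable in an o-minimal expansion of the real field.} Then $a_e$ is definable near $x_0'$. On a segment, consider the points near which the restriction of $a_e$ is not $C^2$ with second derivative of constant sign ($+$, $-$ or $0$). These points form a definable family of finite sets, so their number is uniformly bounded, see \cite[Chapters 3 and 7]{vdD}.
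\end{enumerate}
\end{rem}

We use two known estimates. The first is the whole space averaging lemma \cite[Theorem 1]{GLPS}:
\begin{equation}\label{Eqn::GLPS}
[\rho_F]_{\R^n}\lesssim_n\|F\|_{L^2(\R^n\times\Sp)}+\|TF\|_{L^2(\R^n\times\Sp)}.
\end{equation}
It applies because $|\{v\in\Sp:|v\cdot e|\le\varepsilon\}|\lesssim\varepsilon$ for every unit vector $e$. The second is the Carleson--Hunt theorem \cite{Carleson,Hunt}, in its form for Fourier integrals \cite[Chapter 6]{Grafakos}:
\begin{equation}\label{Eqn::CH}
\int_\R\sup_{b\in\R}\Big|\int_{-\infty}^bu(\theta)e^{-i\tau\theta}\,d\theta\Big|^2d\tau\lesssim\int_\R|u|^2,\qquad u\in L^1(\R)\cap L^2(\R).
\end{equation}

\section{Proofs of the Theorems}

We begin with the passage from $p=2$ to other exponents. The weak type argument below is a version for differences of the wavelet argument in \cite{DP}; compare also \cite{GuYung}.

\begin{lemma}\label{Lem::Interp}
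Let $\Omega\subseteq\R^n$ be open and let $X$ be a $\sigma$-finite measure space. Let $R$ be a linear map from $L^1(X)+L^\infty(X)$ to measurable functions on $\Omega$ such that
\[
\|Rg\|_{L^1}\le A\|g\|_{L^1},\qquad[Rg]_\Omega\le A\|g\|_{L^2},\qquad\|Rg\|_{L^\infty}\le\kappa\|g\|_{L^\infty}.
\]
Then $[Rg]_{s_p,p,\Omega}\lesssim_{n,p}A\|g\|_{L^p}$ for $1<p\le2$, and $[Rg]_{s_p,p,\Omega}\le2A^{2/p}\kappa^{1-2/p}\|g\|_{L^p}$ for $2<p<\infty$.
\end{lemma}
\begin{proof}
Put $\Delta g(x,y):=Rg(x)-Rg(y)$. For $p>2$, apply the Riesz--Thorin theorem to $\Delta$, with the measure $|x-y|^{-n-1}dx\,dy$ on $\Omega\times\Omega$.

For $p<2$ let $Dg:=\Delta g/|x-y|$ and $d\mu:=|x-y|^{1-n}dx\,dy$. Then $\|Dg\|_{L^p(\mu)}=[Rg]_{1/p',p,\Omega}$, and in particular $\|Dg\|_{L^2(\mu)}\le A\|g\|_{L^2}$. If $|Dg(x,y)|>\tau$, then $|x-y|<2\tau^{-1}\max(|Rg(x)|,|Rg(y)|)$. Hence
\[
\mu\{|Dg|>\tau\}\le2\int_\Omega\int_{|h|<2|Rg(x)|/\tau}|h|^{1-n}\,dh\,dx\lesssim_n\tau^{-1}A\|g\|_{L^1}.
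\]
The Marcinkiewicz theorem finishes the proof.
\end{proof}

For $p>2$ the whole space estimate improves when only few velocities are present at each point.

\begin{lemma}\label{Lem::Whole}
Let $1<p<\infty$, $\delta>0$ and $F,TF\in L^p(\R^n\times\Sp)$. Put $M:=\|F\|_{L^p}+\delta\|TF\|_{L^p}$.
\begin{enumerate}[(i)]
\item\label{Item::WholeA} For $0<s\le s_p$ we have $[\rho_F]_{s,p,\R^n}\lesssim_{n,p,s}\delta^{-s}M$.
\item\label{Item::WholeB} Let $p>2$. Suppose that $F$ and $TF$ vanish outside a Borel set $\Sigma$, and that $|\{v:(x+tv,v)\in\Sigma\}|\le\kappa$ for all $x\in\R^n$ and $0\le t\le\delta$. Then $[\rho_F]_{1/p,p,\R^n}\lesssim_{n,p}\kappa^{1-2/p}\delta^{-1/p}M$.
\end{enumerate}
\end{lemma}
\begin{proof}
By dilation we may assume $\delta=1$. In \ref{Item::WholeA} take $\Sigma=\R^n\times\Sp$ and $\kappa=|\Sp|$. For $j=0,1$ let
\[
K_jg(x,v):=\int_0^1(1-t)^j(\1_\Sigma g)(x+tv,v)\,dt.
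\]
Integration by parts shows that $F=K_0F-K_1TF$, and that $K_j$ and $TK_j$ are bounded on $L^2$. By \eqref{Eqn::GLPS}, the maps $g\mapsto\rho_{K_jg}$ satisfy the assumptions of Lemma \ref{Lem::Interp} with $A\lesssim1$ and the given $\kappa$. This proves \ref{Item::WholeB}, and \ref{Item::WholeA} for $s=s_p$. For smaller $s$ use $[u]_{s,p,\R^n}\lesssim[u]_{s_p,p,\R^n}+\|u\|_{L^p}$.
\end{proof}

In the next two propositions we construct functions $F_m$ on $\R^n\times\Sp$ such that
\begin{equation}\label{Eqn::Decomp}
\sum_{m=0}^\infty F_m=f\quad\text{on }\Omega\times\Sp,\qquad\|F_m\|_{L^p}+2^{-m}\|TF_m\|_{L^p}\lesssim_p2^{-m/p}\|f\|_{\Wc^p(\Omega)}.
\end{equation}
Both constructions use the cutoff $\eta(r):=\min(1,(2-r)_+)$, with $\eta(\infty)=0$.

\begin{prop}\label{Prop::Open}
Let $\Omega\subseteq\R^n$ be open, $1<p<\infty$, $0<s\le s_p$ and $s<1/p$. Then the zero extension of $\rho_f$ satisfies
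\[
\|\1_\Omega\rho_f\|_{W^{s,p}(\R^n)}\lesssim_{n,p,s}\|f\|_{\Wc^p(\Omega)}.
\]
\end{prop}
\begin{proof}
Let $\tau(x,v):=\inf\{|t|:x+tv\notin\Omega\}$. Put $\eta_0:=1$ and $\eta_m:=\eta(2^m\tau)$ for $m\ge1$. Let $F_m:=(\eta_m-\eta_{m+1})f$ on $\Omega\times\Sp$, and $F_m:=0$ elsewhere.

Since $F_m=0$ where $\tau\le2^{-m-1}$, it is locally absolutely continuous on almost every line. Moreover
\[
|TF_m|\lesssim|Tf|+2^m|f|\1_{\{\tau\le2^{1-m}\}},\qquad|F_0|\le|f|,\qquad|F_m|\le|f|\1_{\{\tau\le2^{1-m}\}}\quad(m\ge1).
\]
The set $\{\tau\le2^{1-m}\}$ has length at most $2^{2-m}$ in each chord. So \eqref{Eqn::Sup} gives \eqref{Eqn::Decomp}, and $\sum_m\rho_{F_m}=\1_\Omega\rho_f$ in $L^p$. By Lemma \ref{Lem::Whole} \ref{Item::WholeA} with $\delta=2^{-m}$ we have $[\rho_{F_m}]_{s,p,\R^n}\lesssim2^{m(s-1/p)}\|f\|_{\Wc^p(\Omega)}$, which is summable.
\end{proof}

The condition $s<1/p$ is needed on general open sets, even for the norm of $W^{s,p}(\Omega)$. For example, take $\Omega=\{|x|<1,\ x_n\ne0\}$ and $f=\1_{\{x_n>0\}}$.

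\begin{prop}\label{Prop::Holder}
Let $2<p<\infty$ and $0<\alpha\le1$. Let $\Omega$ be a bounded $C^1$ domain such that
\begin{equation}\label{Eqn::Normal}
|\nu(z)-\nu(z')|\le\Lambda|z-z'|^\alpha,\qquad|(z-z')\cdot\nu(z)|\le\Lambda|z-z'|^{1+\alpha},\qquad z,z'\in\partial\Omega.
\end{equation}
Then \eqref{Eqn::Main} holds with $C=C(n,p,\alpha,\Lambda)$.
\end{prop}
\begin{proof}
By the area formula, almost every line $\ell$ meets $\partial\Omega$ only transversally. On such a line the set $Z\subset\R$ of intersection points is finite, and each $z\in Z$ is an endpoint of exactly one chord. Put
\[
d(z):=\min\big(1,\dist(z,Z\setminus\{z\})\big),\qquad Z_m:=\{z\in Z:d(z)\le2^{-m}\}\quad(m\ge1).
\]
Let $P_z$ be the interval of length $d(z)/2$ that is adjacent to $z$ and lies outside $\Omega$. These intervals have disjoint interiors. We extend $f_\ell$ to a continuous function $U$ on $\R$, which goes affinely from $f_\ell(z)$ to $0$ on each $P_z$ and vanishes on the rest of the complement. Then
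\begin{equation}\label{Eqn::NearZ}
\int_{\dist(t,Z)\le\varepsilon}|U(t)|^p\,dt\le4\varepsilon\sum_I\sup_I|f_\ell|^p,\qquad\varepsilon>0.
\end{equation}

Let $\eta_0:=1$ and $\eta_m(t):=\eta(2^m\dist(t,Z_m))$ for $m\ge1$. Define $F_m$ on $\ell$ as $(\eta_m-\eta_{m+1})U$. Since $Z_m$ is empty for large $m$, these functions sum to $U$.

We check the bounds in \eqref{Eqn::Decomp}. We have $|(\eta_m-\eta_{m+1})'|\lesssim2^m$, and this derivative is supported within distance $2^{1-m}$ of $Z$. For $m\ge1$ the function $\eta_m-\eta_{m+1}$ is supported within distance $2^{1-m}$ of $Z_m$. Thus \eqref{Eqn::NearZ} and \eqref{Eqn::Sup} control $F_m$ and the term $(\eta_m-\eta_{m+1})'U$. (For $F_0$ we also use $\|f\|_{L^p}$.)

It remains to consider $(\eta_m-\eta_{m+1})U'$. On the chords it is bounded by $|f_\ell'|$. If $d(z)\le2^{-m-1}$, it vanishes on $P_z$, because $\eta_m=\eta_{m+1}=1$ there. If $d(z)>2^{-m-1}$, then
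\[
\int_{P_z}|U'|^p=(d(z)/2)^{1-p}|f_\ell(z)|^p\lesssim2^{m(p-1)}|f_\ell(z)|^p.
\]
Another use of \eqref{Eqn::Sup} completes the proof of \eqref{Eqn::Decomp}.

Now let $m\ge1$ and $\delta=2^{-m}$. A point of $Z_m$ has a second boundary point within distance $\delta$ on the same line. So the second inequality in \eqref{Eqn::Normal} shows that $F_m$ and $TF_m$ vanish outside
\[
\Sigma:=\{(x,v):\text{there is }z\in\partial\Omega\text{ with }|x-z|\le2\delta\text{ and }|v\cdot\nu(z)|\le\Lambda\delta^\alpha\}.
\]
Fix $x$, and suppose that $(x+tv,v)\in\Sigma$ for some $v$ and some $0\le t\le\delta$. Then we can fix a point $z_x\in\partial\Omega$ with $|x-z_x|\le3\delta$. By the first inequality in \eqref{Eqn::Normal}, every such $v$ satisfies $|v\cdot\nu(z_x)|\le7\Lambda\delta^\alpha$. Hence Lemma \ref{Lem::Whole} \ref{Item::WholeB} applies with $\kappa\lesssim\Lambda\delta^\alpha$, and
\[
[\rho_{F_m}]_{1/p,p,\R^n}\lesssim2^{-m\alpha(1-2/p)}\|f\|_{\Wc^p(\Omega)}.
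\]
This is summable because $p>2$. The term $m=0$ is covered by Lemma \ref{Lem::Whole} \ref{Item::WholeA}.
\end{proof}

For $p=2$ both series diverge, and we pass to a planar problem. Let $J$ be a compact interval of length at most $1$, and let $a:J\to\R$ be continuous. We consider the lines $z=y+\theta t$ in the $(t,z)$-plane. Their chords are the components $I$ of $\{t\in J^\circ:y+\theta t>a(t)\}$.

Let $G(t,y,\theta)$ be a measurable function, defined where $y+\theta t>a(t)$. We call it \emph{admissible} if it vanishes for $|\theta|$ large, is absolutely continuous in $t$ on each chord of almost every line, and satisfies
\[
\Ec_J(G):=\iint\sum_I\Big(\sup_I|G|^2+\int_I|\partial_tG|^2\,dt\Big)\,dy\,d\theta<\infty.
\]
We use the same terms for functions on all of $J\times\R^2$. In that case each line has the single chord $J^\circ$.

\begin{lemma}\label{Lem::Carleson}
Let $H$ be admissible on $J\times\R^2$, and let $b:J\to[-\infty,\infty]$ be measurable. Then, with an absolute constant,
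\[
\int_J\Big[\int_{\theta<b(t)}H(t,\cdot-\theta t,\theta)\,d\theta\Big]_\R^2\,dt\lesssim\Ec_J(H).
\]
The same holds with $\theta>b(t)$ in place of $\theta<b(t)$.
\end{lemma}
\begin{proof}
For $h\in L^2(\R^2)$ vanishing for large $|\theta|$, put $S_th(z):=\int_{\theta<b(t)}h(z-\theta t,\theta)\,d\theta$. Let $\hat h$ be the Fourier transform in $y$. We have $[u]_\R^2=c\int|\xi||\hat u(\xi)|^2d\xi$. So the substitution $\tau=t\xi$ and \eqref{Eqn::CH} give
\[
\int_J[S_th]_\R^2\,dt=c\int_\R\int_J\Big|\int_{\theta<b(t)}\hat h(\xi,\theta)e^{-it\xi\theta}\,d\theta\Big|^2|\xi|\,dt\,d\xi\lesssim\|h\|_{L^2}^2.
\]
Write $H(t)=H(t_0)+\int_J\1_{\{r<t\}}\partial_rH(r)\,dr$, where $t_0=\min J$. By Minkowski's inequality, the square root of the left-hand side in the lemma is at most a constant times $\|H(t_0)\|_{L^2}+\int_J\|\partial_rH(r)\|_{L^2}\,dr$. This is $\lesssim\Ec_J(H)^{1/2}$, since $|J|\le1$. The last assertion follows by subtracting from the case $b=\infty$.
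\end{proof}

\begin{prop}\label{Prop::Planar}
Suppose that $J$ is cut into $N$ intervals, on each of which $a$ is convex or concave. Let $G$ be admissible, and put $\sigma_G(t,z):=\int_\R G(t,z-\theta t,\theta)\,d\theta$ for $z>a(t)$. Then, with an absolute constant,
\begin{equation}\label{Eqn::Planar}
\int_J[\sigma_G(t,\cdot)]_{(a(t),\infty)}^2\,dt\lesssim\log^2(2N)\,\Ec_J(G).
\end{equation}
\end{prop}
\begin{proof}
By the \emph{constant extension} of a function from a subinterval of $J$ we mean its continuous extension to $J$ that is constant on each side. If the subinterval is empty, we mean the zero function.

\medskip\noindent\emph{Step 1: $a$ is convex.} Each line has at most one chord. Let $H$ be the constant extension of $G$ from this chord. Then $\Ec_J(H)=\Ec_J(G)$, and we apply Lemma \ref{Lem::Carleson} with $b=\infty$.

\medskip\noindent\emph{Step 2: $a$ is concave.} Let $t_\theta$ be the smallest point of $J$ at which $a(t)-\theta t$ attains its maximum. This function is monotone on each side of $t_\theta$. Therefore each of the sets
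\[
I_-:=\{t\in J^\circ:t<t_\theta,\ y+\theta t>a(t)\},\qquad I_+:=\{t\in J^\circ:t>t_\theta,\ y+\theta t>a(t)\}
\]
is empty or is a subinterval of one chord. Let $H_\pm(\cdot,y,\theta)$ be the constant extension of $G(\cdot,y,\theta)$ from $I_\pm$. Then $\Ec_J(H_\pm)\le\Ec_J(G)$.

Suppose that $a$ is differentiable at $t\in J^\circ$. By concavity, $\theta<a'(t)$ implies $t<t_\theta$, and $\theta>a'(t)$ implies $t>t_\theta$. Hence for almost every $t$ and $z>a(t)$,
\[
\sigma_G(t,z)=\int_{\theta<a'(t)}H_-(t,z-\theta t,\theta)\,d\theta+\int_{\theta>a'(t)}H_+(t,z-\theta t,\theta)\,d\theta.
\]
The right-hand side is defined for all $z\in\R$, and the truncation does not depend on $z$. Lemma \ref{Lem::Carleson} with $b=a'$ gives the claim.

\medskip\noindent\emph{Step 3: general $N$.} After further subdivision we may assume that there are $2^L<2N$ pieces $P_1,\dots,P_{2^L}$, in increasing order. For $0\le k\le L$, a \emph{block of level $k$} is an interval $P_{j2^k+1}\cup\dots\cup P_{(j+1)2^k}$.

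We say that a chord $I$ \emph{selects} the maximal blocks whose interiors are contained in $I$. It selects at most two blocks of each level. The rest of $I$ lies, up to finitely many points, in at most two pieces $P_j$, which $I$ covers only partly. Accordingly, we write
\[
G=G_*+\sum_{k=0}^LG_k.
\]
Here, on each chord, $G_k$ is the restriction of $G$ to the selected blocks of level $k$, and $G_*$ is the restriction to the rest.

Fix a block $Q$ of level $k$. Define $H_Q$ on $Q\times\R^2$ to be $G$ on the lines having a chord that selects $Q$, and $0$ on the other lines. Then $H_Q$ is admissible and extends $G_k$ over $Q$. Summing over the blocks of level $k$, we have $\sum_Q\Ec_Q(H_Q)\le2\Ec_J(G)$. Lemma \ref{Lem::Carleson} with $b=\infty$, applied on each $Q$, shows that the left-hand side of \eqref{Eqn::Planar} for $G_k$ is $\lesssim\Ec_J(G)$.

The chords over a piece $P_j$ are the non-empty sets $I\cap P_j^\circ$. On each of them $G_*$ equals either $G$ or $0$. So $G_*$ is admissible over $P_j$, and $\sum_j\Ec_{P_j}(G_*)\le2\Ec_J(G)$. By Steps 1 and 2, the left-hand side of \eqref{Eqn::Planar} for $G_*$ is also $\lesssim\Ec_J(G)$. The triangle inequality for these $L+2$ terms proves \eqref{Eqn::Planar}.
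\end{proof}

\begin{rem}
The factor $\log^2(2N)$ is sharp. Take $J=[0,1]$ and $a(t)=-\sin^2(\pi Nt)$, which has $2N+1$ pieces. On each line $z=\theta(t-t_0)$ with $|t_0|<1$ and $1<\theta<\sqrt N$, let $G=1/\theta$ on the chord that reaches $\{z>0\}$. Let $G=0$ otherwise. Then $\Ec_J(G)=\log N$. We have $\sigma_G=\frac12\log N$ for $0<z<1$, and $\sigma_G=0$ for $z<-N^{-1/2}$. Since $a\le-\frac12$ on half of $J$, the left-hand side of \eqref{Eqn::Planar} is $\gtrsim\log^3N$ for large $N$.
\end{rem}

The next standard lemma recovers the full seminorm from $n$ inward directions.

\begin{lemma}\label{Lem::Dir}
Let $\omega$ and the linearly independent unit vectors $e_1,\dots,e_n$ satisfy \ref{Item::Graph}. Then, with a constant depending only on $e_1,\dots,e_n$,
\[
[u]_\omega^2\lesssim\sum_{e\in\{e_1,\dots,e_n\}}\int_{e^\perp}\big[z\mapsto u(x'+ze)\big]_{(a_e(x'),\infty)}^2\,dx'.
\]
\end{lemma}
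\begin{proof}
Write $h=\sum_kr_ke_k$ and $h^\pm:=\sum_k(r_k)_\pm e_k$, so that $x+h^+=(x+h)+h^-$. We have $\omega+re_k\subset\omega$ for $r\ge0$. If $x$ and $x+h$ lie in $\omega$, we can therefore join both to $x+h^+$ within $\omega$ by steps in the directions $e_k$. This gives
\[
\|u(\cdot+h)-u\|_{L^2(\omega\cap(\omega-h))}\le\sum_k\|u(\cdot+|r_k|e_k)-u\|_{L^2(\omega)}.
\]
Square this and integrate against $|h|^{-n-1}dh$. In the $k$-th term, integration in the variables $r_j$, $j\neq k$, gives a factor $\approx|r_k|^{-2}$. Finally, $\int_0^\infty\|u(\cdot+re_k)-u\|_{L^2(\omega)}^2r^{-2}dr$ is half of the $k$-th term in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm::Pos}]
Case \ref{Item::Open} is contained in Proposition \ref{Prop::Open}, since $s_p<1/p$ for $p<2$. Case \ref{Item::Holder} is Proposition \ref{Prop::Holder}, since \eqref{Eqn::Normal} holds with one $\Lambda$ for all $\lambda\Omega$, $\lambda\ge1$. We prove \ref{Item::Infl}, first for $p=2$.

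\medskip\noindent\emph{Localization.} Cover $\overline\Omega$ by finitely many balls $B$, each contained in $\Omega$ or as in Definition \ref{Defn::Infl}. Take a subordinate smooth partition of unity. It suffices to estimate $\rho_{\chi f}$ for $\chi\in C_c^\infty(B)$. Interior balls are covered by \eqref{Eqn::GLPS}.

For a boundary ball, let $F$ be $\chi f$ on $(\omega\cap B)\times\Sp$, extended by zero to $\omega\times\Sp$. Since $B$ is convex, a chord of $\omega$ or of $\Omega$ meets $B$ in at most one chord of $\omega\cap B=\Omega\cap B$. So the chords of $\omega$ that meet $B$ correspond bijectively to those of $\Omega$ that meet $B$. By \eqref{Eqn::Sup} we get $\|F\|_{\Wc^2(\omega)}\lesssim\|f\|_{\Wc^2(\Omega)}$. Also
\[
[\rho_{\chi f}]_\Omega^2\le[\rho_F]_\omega^2+C\dist(\supp\chi,\partial B)^{-1}\|f\|_{L^2}^2.
\]
By Lemma \ref{Lem::Dir}, it remains to prove for each $e\in\{e_1,\dots,e_n\}$ that
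\begin{equation}\label{Eqn::OneDir}
\int_{e^\perp}\big[z\mapsto\rho_F(x'+ze)\big]_{(a_e(x'),\infty)}^2\,dx'\lesssim\log^2(2N)\|F\|_{\Wc^2(\omega)}^2.
\end{equation}

\noindent\emph{Slicing.} Let $\langle\theta\rangle:=(1+\theta^2)^{1/2}$. We use the coordinates
\[
v=\frac{w+\theta e}{\langle\theta\rangle},\qquad x=x''+tw+(y+\theta t)e,\qquad w\in\Sp\cap e^\perp,\quad x''\in\{e,w\}^\perp,\quad t,y,\theta\in\R.
\]
(If $n=2$, then $w$ takes two values and $x''$ is absent.) In these coordinates
\begin{equation}\label{Eqn::Jac}
dv=\langle\theta\rangle^{-n}d\theta\,dw,\qquad dx=dt\,dy\,dx'',\qquad d\ell=\langle\theta\rangle^{-n-1}dy\,dx''\,d\theta\,dw.
\end{equation}
By Fatou's lemma we may assume that $F$ vanishes for large $|\theta|$.

For fixed $w$ and $x''$, put $a(t):=a_e(x''+tw)$ and $G(t,y,\theta):=\langle\theta\rangle^{-n}F(x,v)$. Define $\rho_w(x''+tw+ze):=\sigma_G(t,z)$, so that $\rho_F=\int\rho_w\,dw$. The function $G$ vanishes unless $x''+tw$ lies in the projection of $B$, which restricts $t$ to a bounded interval. Cut this interval into intervals $J$ of length $1$, except for a shorter last one. By \ref{Item::Pieces}, Proposition \ref{Prop::Planar} applies on each $J$.

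On a unit interval $J$ contained in a chord we have $\sup_J|G|^2\le2\int_J(|G|^2+|\partial_tG|^2)$. Each chord of $\omega$ meets the interiors of at most three other intervals $J$. Therefore, with $I$ running over the chords of $\omega$,
\[
\int[\sigma_G(t,\cdot)]_{(a(t),\infty)}^2\,dt\lesssim\log^2(2N)\iint\sum_I\Big(\sup_I|G|^2+\int_I\big(|G|^2+|\partial_tG|^2\big)dt\Big)\,dy\,d\theta.
\]
We have $|G|^2=\langle\theta\rangle^{-2n}|F|^2$ and $|\partial_tG|^2=\langle\theta\rangle^{2-2n}|TF|^2$. Since $n\ge2$, we have $2n\ge n+1$ and $2n-2\ge n$. Thus, by \eqref{Eqn::Jac} and \eqref{Eqn::Sup}, the integral of the right-hand side in $x''$ and $w$ is $\lesssim\log^2(2N)\|F\|_{\Wc^2(\omega)}^2$. The Cauchy--Schwarz inequality in $w$ gives \eqref{Eqn::OneDir}.

This proves \ref{Item::Infl} for $p=2$. For $\lambda\Omega$ with $\lambda\ge1$ we use the dilated partition of unity. This leaves $N$, the vectors $e_k$ and the number of balls unchanged. It decreases $\|\nabla\chi\|_{L^\infty}$ and increases $\dist(\supp\chi,\partial B)$. So the constant is uniform.

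\medskip\noindent\emph{Other exponents.} Let $X$ be the disjoint union of $\Omega\times\Sp$ and $\Gamma_-$, where we identify $\Gamma_-$ with the space of chords. For data $(g,h)$ on $X$, define $f$ on a chord $I=(t_0,t_1)$ by
\[
f_\ell(t):=e^{t_0-t}h(I)+\int_{t_0}^te^{r-t}g_\ell(r)\,dr.
\]
This is the unique solution of $f+Tf=g$ with inflow $h$, and every element of $\Wc^p(\Omega)$ arises in this way. By Jensen's inequality $\|f\|_{L^q}\le\|(g,h)\|_{L^q(X)}$ for $1\le q\le\infty$. Hence $\|f\|_{\Wc^q(\Omega)}\approx\|(g,h)\|_{L^q(X)}$ for $1<q<\infty$. By the case $p=2$, Lemma \ref{Lem::Interp} applies to $R(g,h):=\rho_f$. This gives \eqref{Eqn::Main} for all $1<p<\infty$.
\end{proof}

In the counterexample, a beam of nearly horizontal rays fills the region above the crests of the boundary and leaves the grooves in shadow.

\begin{proof}[Proof of Theorem \ref{Thm::Neg}]
Let $\omega:=\{x_n>a(x_1)\}$, and let $B$ be a ball centered at $0$ with $\omega\cap B=\Omega\cap B$. Fix $\chi\in C_c^\infty(B)$ equal to $1$ near $0$. For small $r>0$ put
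\[
\delta:=\tfrac12e^{-1/r^2},\qquad V:=\{v\in\Sp:v_1>\tfrac12,\ \delta<v_n<2\delta\},\qquad P:=[r,2r]^{n-1}.
\]
Then $|V|\approx\delta$. Here and below the constants do not depend on $r$. Let $\mathcal L$ be the set of lines with direction in $V$ that meet $\{x_n=0\}$ within distance $4nr$ of the origin. Its measure is $|\mathcal L|\approx r^{n-1}\int_Vv_n\,dv\approx\delta^2r^{n-1}$.

Define $f(x,-v):=\chi(x)$ if the line through $x$ with direction $v$ belongs to $\mathcal L$ and the ray $x+[0,\infty)v$ is contained in $\omega$. Set $f:=0$ otherwise.

On a line of $\mathcal L$, the ray condition describes exactly one chord of $\omega$, namely the one that is unbounded in the direction $v$. Hence $f$ equals $\chi$ on at most one chord of $\Omega$ and vanishes on the others. When that chord is traversed in the direction $-v$, it starts outside $B$. Therefore
\begin{equation}\label{Eqn::Upper}
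f|_{\Gamma_-}=0,\qquad\|f\|_{L^2}^2+\|Tf\|_{L^2}^2\lesssim|\mathcal L|\approx\delta^2r^{n-1}.
\end{equation}

Let $x\in P\times(0,\delta r)$ and $v\in V$. The line through $x$ meets $\{x_n=0\}$ within distance $r$ of $x$, so it belongs to $\mathcal L$. The ray stays in $\{x_n>0\}\subset\omega$. Thus
\begin{equation}\label{Eqn::Light}
\rho_f=|V|\qquad\text{on }P\times(0,\delta r).
\end{equation}

Next let $y\in\Omega$ with $y_1\in[r,2r]$ and $y_n<-80\delta r^2$. The function $a$ vanishes at the points $1/(k\pi)$, so for small $r$ it has a zero $t_*\in(y_1,y_1+20r^2]$. For $v\in V$ we have $v_n/v_1<4\delta$. The ray from $y$ therefore reaches $\{x_1=t_*\}$ at a negative height, which is outside $\omega$. Hence $\rho_f(y)=0$.

The set $A:=\{t\in[r,2r]:\sin^2(1/t)\ge\frac12\}$ has measure $\gtrsim r$, and $a\le-\delta$ on $A$. So
\[
Y:=\{(y',y_n):y'\in P,\ y_1\in A,\ 80\delta r^2<-y_n<\delta r\}
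\]
is contained in $\Omega$, and $\rho_f=0$ on $Y$. For $y\in Y$, the points $x\in P\times(0,|y_n|)$ with $\max_{j<n}|x_j-y_j|\le|y_n|$ form a set of volume at least $|y_n|^n$, on which $|x-y|\lesssim|y_n|$. With \eqref{Eqn::Light} we obtain
\[
[\rho_f]_\Omega^2\gtrsim|V|^2\int_Y\frac{dy}{|y_n|}\gtrsim\delta^2r^{n-1}\log\frac1{80r}.
\]
By \eqref{Eqn::Upper}, the ratio $[\rho_f]_\Omega/\|f+Tf\|_{L^2}$ tends to infinity as $r\to0$.

The map $g\mapsto\rho_f$ for the problem with zero inflow is bounded from $L^2(\Omega\times\Sp)$ to $L^2(\Omega)$. If its range were contained in $H^{1/2}(\Omega)$, the closed graph theorem would make it bounded into $H^{1/2}(\Omega)$. We have just shown that it is not.
\end{proof}

Finally we pass to the other usual velocity sets. Let $\mathbb B$ be the unit ball of $\R^n$. For velocities in $\mathbb B$ we define $\Gamma_-$ and its flux measure as before, using Lebesgue measure in $v$.

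\begin{cor}\label{Cor::Time}
Let $\Omega$ be a bounded Lipschitz domain, and let $(\Omega,p)$ be as in one of the cases of Theorem \ref{Thm::Pos}. Put $Q:=(0,1)\times\Omega$. For functions on $\Omega\times\mathbb B$ and on $Q\times\mathbb B$ respectively,
\begin{align*}
\Big\|\int_{\mathbb B}f\,dv\Big\|_{W^{s_p,p}(\Omega)}&\lesssim\|f\|_{L^p}+\|v\cdot\nabla_xf\|_{L^p}+\|f\|_{L^p(\Gamma_-)};\\
\Big\|\int_{\mathbb B}f\,dv\Big\|_{W^{s_p,p}(Q)}&\lesssim\|f\|_{L^p}+\|(\partial_t+v\cdot\nabla_x)f\|_{L^p}+\|f|_{t=0}\|_{L^p}+\|f\|_{L^p((0,1)\times\Gamma_-)}.
\end{align*}
\end{cor}
\begin{proof}
For $0<r<1$ and $v\in\Sp$ put $f_r(x,v):=f(x,rv)$. Theorem \ref{Thm::Pos} on $r^{-1}\Omega$ gives, after scaling back,
\[
[\rho_{f_r}]_{s_p,p,\Omega}\lesssim r^{-s_p}\big(\|f_r\|_{L^p}+r\|Tf_r\|_{L^p}+r^{1/p}\|f_r\|_{L^p(\Gamma_-)}\big).
\]
Integrate against $r^{n-1}dr$ and use H\"older's inequality. Since $s_pp'\le1<n$, the first estimate follows.

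For the second, the map $v\mapsto(1,v)/\sqrt{1+|v|^2}$ is a bi-Lipschitz diffeomorphism of $\mathbb B$ onto a spherical cap in $\R^{n+1}$. After absorbing the Jacobian, $f$ becomes an element of $\Wc^p(Q)$ with the same average and with norm comparable to the right-hand side. This settles case \ref{Item::Open}.

In the other cases, note that a chord of $\R\times\Omega$ contains at most one chord of $Q$. Extend $f$ by constants along the chords that meet $Q$, and by zero on the others. Then multiply by a compactly supported cutoff in $t$ equal to $1$ on $[0,1]$. By \eqref{Eqn::Sup} we get an element of $\Wc^p(\R\times\Omega)$ with controlled norm and with support in a fixed bounded set.

In case \ref{Item::Holder} the cylinder satisfies \eqref{Eqn::Normal}, and almost every line meets its boundary transversally in finitely many points. So the proof of Proposition \ref{Prop::Holder} applies without change.

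In case \ref{Item::Infl} the cylinder satisfies the conditions of Definition \ref{Defn::Infl} at each boundary point, with $\R\times\omega$, a smaller ball, and the directions $(0,e_1),\dots,(0,e_n),(1,e_1)/\sqrt2$. Indeed, up to a positive factor and a linear term, each new graph function is some $a_e$ composed with a linear map. The localization argument above therefore proves \eqref{Eqn::Main} on $Q$ for $p=2$ and for $f$ supported in the cap. Lemma \ref{Lem::Interp}, applied to data supported in the cap, gives the other exponents as before.
\end{proof}

\section{Further Open Questions}

Theorems \ref{Thm::Pos} and \ref{Thm::Neg} decide, for each $p$, whether \eqref{Eqn::Main} holds on all bounded smooth domains. For the class of all bounded Lipschitz domains they decide this only when $p\le2$. The proof of Proposition \ref{Prop::Holder} uses the H\"older continuity of the normal to show that short chords and short gaps occur in few directions.

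\begin{ques}
Does \eqref{Eqn::Main} hold for $2<p<\infty$ on every bounded Lipschitz domain?
\end{ques}

For $p=2$ we have not characterized the individual domains on which \eqref{Eqn::Main} holds. Our counterexample has lines with arbitrarily many chords, while Proposition \ref{Prop::Planar} counts inflections.

\begin{ques}
Let $\Omega$ be a bounded Lipschitz domain with at most $N$ chords on each line. Does \eqref{Eqn::Main} hold for $p=2$? If so, is the constant $O(\log(2N))$ when the Lipschitz character of $\Omega$ is fixed?
\end{ques}

\end{document}
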